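\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\bcr}{\mathrm{bcr}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\lp}{\mathrm{lp}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Pscr}{\mathcal{P}}
\newcommand{\ray}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The Bidirected Cut Relaxation for Steiner Tree\\ has Integrality Gap Smaller than 1.7621}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The Steiner tree problem asks for a cheapest tree joining a given set of terminals in an
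undirected graph. Its bidirected cut relaxation (BCR) is a compact linear program whose
integrality gap is still unknown. Byrka, Grandoni, and Traub showed that the gap is below $2$,
and Paschmanns and Traub lowered the bound to $1.898$. Both proofs obtain dual solutions by
growing moats.

We prove that the integrality gap of BCR is at most $(1+\sqrt{61})/5<1.7621$. If a minimum
spanning tree on the terminals is an optimum solution, our bound is $\sqrt{8/3}<1.633$. The
previous bound for these instances was $12/7$, which is known to be the limit of moat growing.
Our dual solutions come from an explicit Lipschitz map, and we compare them with two roundings
of a hypergraphic linear program.
\end{abstract}

\section{Introduction}

An instance of the Steiner tree problem consists of an undirected graph $G=(V,E)$, costs
$c:E\to\mathbb{R}_{\ge0}$, and a set $R\subseteq V$ of \emph{terminals}. We look for a cheapest
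tree in $G$ that contains $R$, and we denote its cost by $\opt$. A minimum spanning tree on $R$
in the metric closure, called a \emph{terminal MST}, costs at most $2\cdot\opt$. An instance is
\emph{MST-optimal} if its terminal MST costs exactly $\opt$.

\paragraph{The Hypergraphic Relaxation.}
The approximation ratio $\ln4+\eps$ of Byrka, Grandoni, Rothvo\ss, and Sanit\`a~\cite{BGRS13}
rests on a relaxation with one variable for each set of terminals. We use its subtour
form~\cite{W98,CKP10}. Let $\rk(X):=\max\{|X|-1,0\}$, and let $\Pscr$ be the polytope of all
nonnegative vectors $(y_X)_{X\subseteq R,\,|X|\ge2}$ with
\begin{equation}\label{eq:subtour}
 \sum_X \rk(X\cap S)\,y_X\ \le\ \rk(S)\quad\text{for all }S\subseteq R,
 \qquad\text{with equality for }S=R.
\end{equation}
The value $\hyp$ of the relaxation is the minimum cost of a point in $\Pscr$, where $X$ is
charged the cost of a cheapest tree containing it. Goemans, Olver, Rothvo\ss, and
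Zenklusen~\cite{GORZ12} proved that $\opt\le\ln4\cdot\hyp$, and also that this linear program is
NP-hard to solve.

\paragraph{The Bidirected Cut Relaxation.}
A much smaller relaxation arises from orienting the tree towards a root $r\in R$. Let $\vec E$
contain both orientations of each edge, with the cost of that edge, and let $\delta^+(U)$ be the
set of arcs leaving $U$. We write $\bcr$ for the value of
\begin{equation}\label{eq:bcr}\tag{BCR}
 \min\Bigl\{\sum_{e\in\vec E}c(e)x_e\ :\ x\ge0,\ \ x(\delta^+(U))\ge1
 \text{ for all }U\subseteq V\setminus\{r\}\text{ with }U\cap R\ne\emptyset\Bigr\}.
\end{equation}
Edmonds~\cite{E67} showed that $\bcr=\opt$ if $R=V$. In general the integrality gap, that is, the
supremum of $\opt/\bcr$, is at least $\frac65$~\cite{V20}. The first upper bound below $2$ was
the bound $1.9988$ of Byrka, Grandoni, and Traub~\cite{BGT24}. Paschmanns and Traub~\cite{PT26}
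improved it to $1.898$, which to our knowledge is the best bound so far. Our main result is the
following.

\begin{theorem}\label{thm:main}
The integrality gap of \ref{eq:bcr} is at most $\frac{1+\sqrt{61}}{5}<1.7621$.
\end{theorem}

Paschmanns and Traub also proved the bound $\frac{12}{7}\approx1.714$ for MST-optimal instances,
and equivalently for the ratio $\hyp/\bcr$. They showed that no algorithm in a broad class of
moat-growing procedures can certify a better bound, even on MST-optimal instances. Our dual
solutions pass this barrier.

\begin{theorem}\label{thm:hyp}
Every instance satisfies $\hyp\le\sqrt{8/3}\cdot\bcr$. On MST-optimal instances, the integrality
gap of \ref{eq:bcr} is at most $\sqrt{8/3}<1.633$.
\end{theorem}

We do not determine the integrality gap, and for general instances we do not reach
$\frac{12}{7}$. Our proofs concern the existence of a cheap tree, and we make no claim about
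running times.

\subsection{Further related work}

If no two non-terminals are adjacent, then $\bcr=\hyp$~\cite{CKP10} and the gap is at most
$\frac{73}{60}$~\cite{GORZ12}. The equality extends to graphs in which no non-terminal has three
non-terminal neighbors~\cite{FKOS16}.

Several of our tools come from earlier work. Chakrabarty, Devanur, and Vazirani~\cite{CDV11}
interpreted dual solutions of \ref{eq:bcr} as embeddings of the graph into a simplex. The plan of
tracing each obstacle to a dual solution back to a cheap component, built by induction, is that
of~\cite{BGT24}. Our hierarchies play the role of the merge plans of~\cite{PT26}. Witness trees
and their harmonic weights were introduced in~\cite{BGRS13}. Our first rounding is in essence the
result of~\cite{GORZ12}, which we prove by the local search argument of Traub and
Zenklusen~\cite{TZ22}. Our second rounding uses the half-integrality of fractional matroid
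matchings~\cite{VV92,GP13}, whose connection with $\Pscr$ is noted in~\cite{CKP10}. Its factor
$\frac23$ is familiar from fractional matchings in graphs; see Hirai~\cite{H26} for this factor
in linear matroid matching.

\section{Outline of our approach}

This section is informal, and the proofs do not depend on it.

\subsection{Dual solutions as maps into a dendrogram}

Classical moat growing merges the terminals into larger and larger clusters. Draw this process as
a dendrogram, in which a cluster $S$ is formed at the height $\rho_S$ at which the moats of its two
children touch. For a point $v$ of the graph, the moats containing $v$ form a \emph{ray} in the
dendrogram: a path that starts at height $\dist(v,R)$ and runs upwards. The starting height is a
$1$-Lipschitz function of $v$. This makes the dual solution feasible, and its value is
$\sum_S\rho_S$.

We move each cluster up to the height $\tau_S=(1+h)\rho_S$, for a constant $h>0$. Now moats
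overlap, and we assign \emph{two} rays to some points. Since \ref{eq:bcr} charges the two
directions of an edge separately, feasibility only requires that the two starting heights and
their sum be $1$-Lipschitz.

\subsection{Resolving the overlap of two moats}

Suppose that $v$ has distances $a\le b$ from the children of $S$. If $a\le\rho_S$, we use the
heights $a$ and $\rho_S+\frac12(b-a)$. Both are $1$-Lipschitz, and so is their sum. If
$a\ge\rho_S$, we prescribe the sum and the difference of the heights instead. The difference is
$\frac12(b-a)$, and we are then free to take any $1$-Lipschitz function as the sum. We use this
freedom to dispose of the extra length of the second ray as quickly as possible. Its effect is
that points near the overlap appear closer to $S$ than they are, so later merges have to work
with \emph{shortened distances}.

The construction works as long as no point needs a third ray. We derive this from a lower bound
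on a weighted sum of the shortened distances from a point to three clusters
(Lemma~\ref{lem:separation}).

\subsection{Choosing the hierarchy}

We take the numbers $\rho_S$ from the dual of a linear program over $\Pscr$, whose costs are
chosen so that its value is at least $\opt$. Its dual constraints say that no component is too
cheap. The costs have two tasks. They should be low for stars with three legs, because these
exclude the third ray. They should also reward every further terminal attached to a leg, because
these attachments account for the shortening of distances. A half-integral rounding is good at
the first task, and the harmonic rounding handles the second. We use a convex combination of the
two.

\section{Constructing the Steiner tree and the hierarchy}

We assume that $G$ is connected and that $|R|\ge2$. Since $\opt$, $\hyp$, and $\bcr$ are
continuous in $c$, we may also assume $c>0$. Let $\Gamma$ be the compact metric space obtained by
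replacing each edge $e$ with a segment of length $c(e)$, and let $\dist$ be its shortest-path
metric. A connected union of paths in $\Gamma$ that contains $R$ has length at least $\opt$. We
write $H_k=1+\frac12+\dots+\frac1k$, with $H_0=0$, and $t^+=\max\{t,0\}$.

\subsection{Weighted components and the proofs of the main theorems}

\begin{definition}
A \emph{component} $K$ on a nonempty set $X\subseteq R$ is a finite tree whose nodes are placed at
points of $\Gamma$, with one designated node at each terminal of $X$, together with a spanning
tree $W$ on the vertex set $X$, its \emph{witness tree}. The length $c(e)$ of an edge of $K$ is
the distance between the positions of its ends.

For $f\in W$, let $P_f$ be the path in $K$ between the ends of $f$. The \emph{load} $n(e)$ is the
number of paths $P_f$ containing $e$. The \emph{overlap} $\ov(K)$ is the maximum of
$c(P_f\cap P_{f'})$ over distinct $f,f'\in W$ with a common end, or $0$ if $|X|\le2$.
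\end{definition}

The following theorem provides the Steiner tree. We prove it in Section~\ref{sec:tree}.

\begin{theorem}\label{thm:primal}
Let $y\in\Pscr$, and let $K_X$ be a component on $X$ for each $X$ in the support of $y$. Then
\begin{enumerate}[(a)]
\item $\opt\le\sum_X y_X\sum_{e\in K_X}H_{n(e)}\,c(e)$, and
\item $\opt\le\sum_X y_X\bigl(\sum_{e\in K_X}n(e)\,c(e)-\frac23\ov(K_X)\bigr)$.
\end{enumerate}
\end{theorem}

Our lower bound on $\bcr$ holds for a family of cost functions.

\begin{definition}
Numbers $h\in(0,\frac14]$, $\nu\ge0$, and $\omega_0=0,\ \omega_1=1,\ \omega_2,\dots$ are
\emph{admissible} if
\begin{equation}\label{eq:admissible}
 \omega_2-\nu=2-4h-2h^2
 \qquad\text{and}\qquad
 0\le\omega_{k+1}-\omega_k\le
 \begin{cases}1-2h&\text{for }k=1,2,\\ 1-3h&\text{for }k\ge3.\end{cases}
\end{equation}
In this case we define
\[
 \Phi(K):=\sum_{e\in K}\omega_{n(e)}\,c(e)-\nu\cdot\ov(K),\qquad
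 \lp_\Phi:=\min_{y\in\Pscr}\sum_X\phi(X)\,y_X,
\]
where $\phi(X)$ is the infimum of $\Phi(K)$ over all components $K$ on $X$.
\end{definition}

Note that $0<\omega_2-\nu<2$, which implies $\Phi\ge0$.

\begin{theorem}\label{thm:dual}
For all admissible parameters, $\bcr\ge\frac{1+h}{2}\cdot\lp_\Phi$.
\end{theorem}

We first show how these two statements imply our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\frac{\sqrt{61}-7}{6}\approx0.135$, the positive root of $3h^2+7h=1$, and set
\[
 \omega_k=4h\,H_k+(1-4h)\,k,\qquad \nu=\tfrac23(1-4h).
\]
Then $\omega_{k+1}-\omega_k=1-4h\frac{k}{k+1}$ and
$\omega_2-\nu=\frac43+\frac23h=2-4h-2h^2$, so the parameters are admissible. Adding the two
bounds of Theorem~\ref{thm:primal} with coefficients $4h$ and $1-4h$ gives $\opt\le\lp_\Phi$.
By Theorem~\ref{thm:dual}, $\opt\le\frac{2}{1+h}\cdot\bcr=\frac{1+\sqrt{61}}{5}\cdot\bcr$.
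\end{proof}

For Theorem~\ref{thm:hyp}, and again in Section~\ref{sec:tree}, we need a form of the bridge
lemma of~\cite{BGRS13}. Let $W$ be a spanning tree on $R$ with weights $u\ge0$. For
$X\subseteq R$, let $u_W(X)$ be the maximum weight of a set $Q\subseteq W$ such that
$W\setminus Q$ becomes a spanning tree when $X$ is contracted. Every such $Q$ has $|X|-1$ edges
and contains all edges of $W$ with both ends in $X$.

\begin{lemma}\label{lem:bridge}
The support of every $y\in\Pscr$ is a connected hypergraph on $R$, and
$\sum_X y_X\,u_W(X)\ge u(W)$.
\end{lemma}
\begin{proof}
Let $\pi$ be a partition of $R$, and let $N_\pi(X)$ be the number of its parts that meet $X$. As
$N_\pi(X)-1=\rk(X)-\sum_{S\in\pi}\rk(X\cap S)$, the constraints~\eqref{eq:subtour} give
$\sum_Xy_X(N_\pi(X)-1)\ge|\pi|-1$. This proves connectivity. Now let $\pi_t$ be the partition into
the connected components formed by the edges of $W$ of weight at most $t$. Kruskal's algorithm
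shows that $u(W)=\int_0^\infty(|\pi_t|-1)\,dt$ and
$u_W(X)=\int_0^\infty(N_{\pi_t}(X)-1)\,dt$. Integrating the inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $h=\sqrt{3/2}-1$, $\nu=0$, and $\omega_k=1$ for $k\ge1$. These parameters are admissible, and
$\phi(X)$ is the cost of a cheapest tree containing $X$. Thus Theorem~\ref{thm:dual} yields
$\hyp\le\sqrt{8/3}\cdot\bcr$. If a terminal MST $W$, with its edge costs as weights, is an optimum
solution, then $u_W(X)\le\phi(X)$ for all $X$. Hence $\opt\le\hyp$ by Lemma~\ref{lem:bridge}.
\end{proof}

\subsection{Constructing a good Steiner tree}\label{sec:tree}

The next fact goes back to Vande Vate~\cite{VV92}. We include a proof for our polytope.

\begin{lemma}\label{lem:half}
A vertex $y$ of $\Pscr$ that is supported on sets of size at most $3$ is half-integral.
\end{lemma}
\begin{proof}
The functions $S\mapsto\rk(X\cap S)$ are supermodular, and $\rk$ is modular on intersecting
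pairs. By the standard uncrossing argument, $y$ is determined on its support by the
equations~\eqref{eq:subtour} of a laminar family of tight sets that contains $R$. From the
equation of each set, subtract the equations of its children in this family. The new system has
integral right-hand sides, nonnegative integral coefficients, and linearly independent columns.
The column of $X$ sums to $\rk(X)\le2$.

As long as some row sums to $1$, it fixes one variable to an integer, and we eliminate this
variable. We also delete zero rows. At the end every row sums to at least $2$, and there are at
least as many rows as columns. So all row and column sums are $2$. The remaining matrix is
therefore the incidence matrix of disjoint cycles, where loops are allowed. These cycles are odd
because the columns are independent, so the remaining variables are half-integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primal}]
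(a) Select some edges from the witness tree of each $K_X$, so that the selected edges together
form a spanning tree $W$ on $R$. This is possible by Lemma~\ref{lem:bridge}. For an edge $e$ of
$K_X$, let $m(e)$ be the number of selected witness edges $f$ of $K_X$ with $e\in P_f$. Choose the
selection that minimizes $\Psi=\sum_X\sum_{e\in K_X}H_{m(e)}c(e)$, and set
$u(f)=\sum_{e\in P_f}c(e)/m(e)$. Then $u(W)$ is the total length of the edges with $m(e)>0$, so
$u(W)\ge\opt$.

Removing a set $Q$ from the selection lowers $\Psi$ by at least $u(Q)$, since
$H_m-H_{m-j}\ge j/m$. Remove a set $Q$ attaining $u_W(X)$. It contains all selected edges of
$K_X$, and adding the whole witness tree of $K_X$ gives a valid selection again. By minimality,
$u_W(X)\le\sum_{e\in K_X}H_{n(e)}c(e)$. Now (a) follows from Lemma~\ref{lem:bridge}.

\medskip
(b) Split the witness tree of each $K_X$ into \emph{pieces}. If $|X|\ge3$, one piece consists of
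two edges $f,f'$ attaining the overlap. Its \emph{gain} is $\gamma=c(P_f\cap P_{f'})$ and its
\emph{price} is $c(P_f)+c(P_{f'})-\frac23\gamma$. Every other witness edge $f$ is a piece of price
$c(P_f)$. The terminal sets $X_j$ of these pieces form a hypertree on $X$. Hence
$\sum_j\rk(X_j\cap S)\le\rk(X\cap S)$ for all $S$, with equality for $S=R$. Moving the value $y_X$
to all the sets $X_j$ thus yields a point of $\Pscr$ whose total price is the right-hand side
of~(b).

For each terminal set $X$ that occurs, keep only one cheapest piece, of price $q_X$ and, if
$|X|=3$, of gain $\gamma_X$. Let $y'$ be a cheapest vertex of the face of $\Pscr$ supported on
these sets. It suffices to prove $\opt\le\sum_Xy'_Xq_X$. By Lemma~\ref{lem:half}, all nonzero
entries of $y'$ are at least $\frac12$.

Select a spanning tree $W$ from the edges of the pieces in the support of $y'$. Let $\mathcal F$
be the family of triples $X$ whose two edges are both selected, and write
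$C=\sum_{f\in W}c(P_f)$ and $g=\sum_{X\in\mathcal F}\gamma_X$. The paths $P_f$ connect $R$, so
$\opt\le C-g$. Choose $W$ to minimize $C-\frac23g$. Set $u(f)=c(P_f)-\frac23\gamma_X$ if $f$
belongs to the piece of some $X\in\mathcal F$, and $u(f)=c(P_f)$ otherwise.

Removing a set $Q$ from $W$ lowers $C-\frac23g$ by at least $u(Q)$. The exchange from part~(a)
therefore gives $u_W(X)\le q_X$ on the support of $y'$. For $X\in\mathcal F$, the only choice of
$Q$ is the piece of $X$ itself, so here $u_W(X)=q_X-\frac23\gamma_X$. By
Lemma~\ref{lem:bridge},
\[
 C-\tfrac43g\ =\ u(W)\ \le\ \sum_Xy'_Xq_X-\tfrac23\sum_{X\in\mathcal F}y'_X\gamma_X
 \ \le\ \sum_Xy'_Xq_X-\tfrac13g .
\]
Hence $\opt\le C-g\le\sum_Xy'_Xq_X$.
\end{proof}

\subsection{From hierarchies to lower bounds for BCR}

It remains to prove Theorem~\ref{thm:dual}. From now on we fix admissible parameters.

\begin{definition}
A \emph{hierarchy} is a family $\Sscr$ of nonempty subsets of $R$, called \emph{clusters}, that
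forms a binary tree with root $R$. Each \emph{inner} cluster $S$ is the disjoint union of its two
children $S_1,S_2$, and $S^+$ denotes the parent of $S$. Leaves may contain several terminals.
Each cluster has a \emph{radius} $\rho_S$, which is zero for leaves, is positive for inner
clusters, and satisfies $\rho_S\le\rho_{S^+}$. Its \emph{height} is $\tau_S:=(1+h)\rho_S$.

For $X\subseteq R$, let $\drop(X)$ be the sum of $2\rho_S$ over the inner clusters $S$ both of
whose children meet $X$. The hierarchy is \emph{feasible} if $\drop(X)\le\Phi(K)$ for every set
$X$ with at most one terminal in each leaf and every component $K$ on $X$.
\end{definition}

\begin{lemma}\label{lem:hierarchy}
There is a feasible hierarchy with $2\sum_{S\in\Sscr}\rho_S\ge\lp_\Phi$.
\end{lemma}
\begin{proof}
The dual of the program defining $\lp_\Phi$ has a free variable $\mu$ and variables $\xi_S\ge0$
for $S\subsetneq R$. It maximizes $\mu\,\rk(R)-\sum_S\xi_S\,\rk(S)$ subject to
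\[
 \mu\,\rk(X)-\sum_S\xi_S\,\rk(X\cap S)\ \le\ \phi(X)\qquad\text{for all }X.
\]
By uncrossing, it has an optimum solution in which the support of $\xi$ is laminar. Extend this
support to a binary tree with root $R$ whose leaves are the singletons. For an inner cluster $S$,
define $2\rho_S=\mu-\sum_{S'\supseteq S}\xi_{S'}$. These numbers do not decrease towards the root.
A cluster $S'$ contains exactly $\rk(X\cap S')$ inner clusters both of whose children meet $X$.
Hence the left-hand side above is $\drop(X)$, and the objective value is $2\sum_S\rho_S$.

Finally, turn the maximal inner clusters with $\rho_S\le0$ into leaves of radius zero. This does
not decrease $\sum_S\rho_S$. It also does not change $\drop(X)$ if $X$ has at most one terminal in
each new leaf.
\end{proof}

Our main technical statement is the following lemma, which we prove in Section~\ref{sec:map}.

\begin{lemma}\label{lem:map}
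For every feasible hierarchy, there are functions $z_Y:V\to\mathbb{R}_{\ge0}$, one for each
cluster $Y\ne R$, with the following properties.
\begin{enumerate}[(a)]
\item $z_Y$ equals $\tau_{Y^+}-\tau_Y$ on $Y$ and vanishes on $R\setminus Y$.
\item $\sum_Y\bigl(z_Y(u)-z_Y(v)\bigr)^+\le c(u,v)$ for every arc $(u,v)\in\vec E$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Apply Lemma~\ref{lem:map} to the hierarchy from Lemma~\ref{lem:hierarchy}, and let $x$ be feasible
for \ref{eq:bcr}. If $r\notin Y$ and $0\le t<\tau_{Y^+}-\tau_Y$, then the set
$\{v:z_Y(v)>t\}$ contains $Y$ but not $r$. So the arcs leaving it have $x$-value at least $1$.
Integrating over $t$ and summing over $Y$, we obtain
\[
 \sum_{e\in\vec E}c(e)x_e\ \ge\ \sum_{Y\not\ni r}\ \sum_{(u,v)\in\vec E}x_{(u,v)}
 \bigl(z_Y(u)-z_Y(v)\bigr)^+\ \ge\ \sum_{Y\not\ni r}(\tau_{Y^+}-\tau_Y).
\]
The differences $\tau_{Y^+}-\tau_Y$ sum to $\tau_R+\sum_S\tau_S$ over all $Y\ne R$, and to
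$\tau_R$ over those that contain $r$. Hence the right-hand side is
$\sum_S\tau_S\ge\frac{1+h}{2}\lp_\Phi$.
\end{proof}

\section{Constructing the dual solution (Proof of Lemma~\ref{lem:map})}\label{sec:map}

Fix a feasible hierarchy. For disjoint clusters $A$ and $B$, let $\rho(A,B)$ be the radius of the
smallest cluster containing both. If $Y$ is a cluster disjoint from both, we write
$\rho(A,B;Y):=\min\{\rho(A,Y),\rho(B,Y)\}$. Note that $\rho(A,B;Y)\ge\rho_{Y^+}$.

\subsection{Shortened distances}

We define a $1$-Lipschitz function $d_S:\Gamma\to\mathbb{R}$ for every cluster $S$, from the
leaves upwards. For a leaf, $d_S(v):=\dist(v,S)$. For an inner cluster, let
$a_S:=\min\{d_{S_1},d_{S_2}\}$ and $b_S:=\max\{d_{S_1},d_{S_2}\}$, and define
\begin{equation}\label{eq:beta}
 \beta_S\ :=\ \tau_S-\max\{a_S,\rho_S\}-\tfrac12(b_S-a_S)
 \ =\ \tau_S-\tfrac12(a_S+b_S)-(\rho_S-a_S)^+ .
\end{equation}
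A point $w$ is a \emph{source} of $S$ if $\beta_S(w)\ge0$. We set
\[
 s_S(v):=\min\bigl\{a_S(w)-\beta_S(w)+\dist(w,v)\ :\ w\text{ is a source of }S\bigr\},
 \qquad d_S:=\min\{a_S,s_S\},
\]
where $s_S=\infty$ if there is no source. Thus $d_S\le d_A$ whenever $A\subseteq S$. A \emph{base}
of $S$ at $v$ is a minimal cluster $C\subseteq S$ with $d_C(v)=d_S(v)$. Every base $C$ is a leaf
or satisfies $d_C(v)=s_C(v)$.

Feasibility of the hierarchy is used only through the next lemma, whose proof we defer to
Section~\ref{sec:separation}.

\begin{lemma}\label{lem:separation}
For disjoint clusters $A,B$, and for every cluster $Y$ disjoint from both, we have on all of
$\Gamma$
\begin{align}
 d_A+d_B\ &\ge\ 2\rho(A,B),\label{eq:two}\\
 (2-4h-2h^2)\,d_A+d_B+d_Y\ &\ge\ 2\rho(A,B)+2\rho(A,B;Y).\label{eq:three}
\end{align}
\end{lemma}

By \eqref{eq:beta}, we have $a_S-\beta_S\ge\frac12(a_S+b_S)-h\rho_S$, and the right-hand side is
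$1$-Lipschitz. Together with~\eqref{eq:two}, this gives
\begin{equation}\label{eq:slower}
 s_S\ \ge\ \tfrac12(a_S+b_S)-h\rho_S\ \ge\ (1-h)\rho_S .
\end{equation}
In particular, all functions $d_S$ are nonnegative. We next show that sources are far from other
clusters.

\begin{lemma}\label{lem:sources}
Let $w$ be a source of $S$, and let $a,b,\beta$ be the values of $a_S,b_S,\beta_S$ at $w$.
\begin{enumerate}[(a)]
\item Let $A,B$ be clusters contained in different children of $S$, with $d_A(w)=a$ and
$d_B(w)=b$. Then every cluster $Y$ disjoint from $A$ and $B$ satisfies
\[ d_Y(w)+a-2\beta\ \ge\ 2\rho(A,B;Y)+2h\tau_S. \]
\item Every cluster $Y$ disjoint from $S$ satisfies $s_S+d_Y\ge2\rho(S,Y)+2h\tau_S$ on $\Gamma$.
\item If $C\subseteq S_j$ is an inner cluster with $s_C(w)=d_{S_j}(w)$, then
$\beta\le h(\rho_S-\tau_C)$ and $\tau_C\le\min\{a,\rho_S\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
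(a) Let $m=\max\{a,\rho_S\}$. By \eqref{eq:beta} and \eqref{eq:three},
\begin{align*}
 d_Y(w)+a-2\beta\ &=\ d_Y(w)+b+2m-2\tau_S\\
 &\ge\ 2\rho(A,B;Y)-2h\rho_S+2m-(2-4h-2h^2)a\\
 &\ge\ 2\rho(A,B;Y)-2h\rho_S+(4h+2h^2)\rho_S\ =\ 2\rho(A,B;Y)+2h\tau_S .
\end{align*}

(b) Apply (a) to the children of $S$, at a source attaining $s_S(v)$. The claim at $v$ follows
because $\beta\ge0$ and $d_Y$ is $1$-Lipschitz.

(c) Part (b), applied to $C$ and the other child of $S$, gives $a+b\ge2\rho_S+2h\tau_C$. By
\eqref{eq:beta} we obtain $0\le\beta\le h(\rho_S-\tau_C)-(\rho_S-a)^+$. Hence $\tau_C\le\rho_S$
and $\rho_S-a\le\rho_S-\tau_C$.
\end{proof}

We call $(A,B)$ a \emph{pair} for the source $w$ if $A$ and $B$ are as in part~(a) and
$\tau_A,\tau_B\le\min\{a,\rho_S\}$. By part~(c), bases of the two children at $w$ form a pair, in a
suitable order.

\subsection{Assigning at most two rays to every point}

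Let $D:=d_R$, so that $D\le d_Y$ for all clusters $Y$. Fix a number $T$ larger than $\tau_R$ and
than all values of $D$, and put $\tau_{R^+}:=T$. The \emph{dendrogram} is the set of all $(Y,t)$
with $Y\in\Sscr$ and $\tau_Y\le t<\tau_{Y^+}$. It is a disjoint union of intervals, one for each
cluster, and $|\cdot|$ denotes total length. For a cluster $A$ and $t\ge\tau_A$, the \emph{ray}
$\ray{A}{t}$ consists of the points $(Y,t')$ of the dendrogram with $Y\supseteq A$ and $t'\ge t$.
It has length $(T-t)^+$. If $A$ and $B$ lie in different children of $S$, then
\begin{equation}\label{eq:tworays}
 \bigl|\ray{A}{t}\cup\ray{B}{t'}\bigr|\ \ge\ T+\tau_S-t-t',
 \qquad\text{with equality if }t,t'\le\tau_S .
\end{equation}

We will assign to each $v\in\Gamma$ a union $Z(v)$ of at most two rays with $|Z(v)|=T-D(v)$. The
definition depends on the following closed sets, where $S$ ranges over the inner clusters:
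\[
 \Gamma_0:=\{v: d_C(v)=D(v)\ge\tau_C\text{ for some cluster }C\},\qquad
 \Gamma_S:=\{v: s_S(v)=D(v)\le\tau_S\}.
\]
Considering a base of $R$ at $v$ shows that these sets cover $\Gamma$.

\paragraph{Points of $\Gamma_0$.}
Here we set $Z_0(v):=\ray{C}{D(v)}$. This does not depend on the choice of $C$. Indeed, if two
choices gave different rays, they would lie in different children of a cluster $S$ with
$\tau_S>D(v)$. Then $a_S(v)=b_S(v)=D(v)$, so $\beta_S(v)>0$ and $s_S(v)<D(v)$, which is
impossible.

\paragraph{Points of $\Gamma_S$.}
For $\theta\in\mathbb{R}$, consider the following subset of the dendrogram:
\[
 Z_S(v,\theta):=\ray{S}{\tau_S}\ \cup\ \Bigl\{(Y,t)\ :\ Y\subsetneq S,\ \
 2t\ge\theta+\min\{d_Y(v),\,3d_Y(v)-2\rho_S\}\Bigr\}.
\]
It is a union of rays, because $d_Y$ does not increase towards the root. It shrinks as $\theta$
grows, and its length is continuous in $\theta$. For very small $\theta$ the length is at least
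$T$, and for large $\theta$ it is $T-\tau_S\le T-D(v)$. So exactly one set in this family has
length $T-D(v)$, and we call it $Z_S(v)$.

The next two lemmas describe $Z_S(v)$, depending on whether $v$ is near a child of $S$.

\begin{lemma}\label{lem:inner}
Let $v\in\Gamma_S$ with $a_S(v)\le\rho_S$, and let $a,b,\beta$ be the values of
$a_S,b_S,\beta_S$ at $v$. Then $v$ is a source of $S$, we have $D(v)=a-\beta$, and every pair
$(A,B)$ for $v$ satisfies
\[
 Z_S(v)=\ray{A}{a}\cup\ray{B}{\rho_S+\tfrac12(b-a)} .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:slower} and \eqref{eq:beta}, $a\ge D(v)=s_S(v)\ge\frac12(a+b)-h\rho_S=a-\beta$. Thus
$v$ is a source, and hence $s_S(v)=a-\beta$.

Take $\theta=2\rho_S-a$. A point $(Y,t)$ with $Y\subsetneq S$ then belongs to $Z_S(v,\theta)$ if
and only if
\[
 2t\ \ge\ \min\{d_Y(v)+2\rho_S-a,\ 3d_Y(v)-a\}.
\]
If $Y\supseteq A$, then $d_Y(v)=a$, and the condition reads $t\ge a$. If $Y\supseteq B$, then
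$d_Y(v)=b$, which is at least $\rho_S$ by \eqref{eq:two}. The condition then reads
$t\ge\rho_S+\frac12(b-a)=\tau_S-\beta$.

For every $Y\subsetneq S$, the right-hand side of the condition is at least $d_Y(v)+a\ge2a$. This
excludes all points with $Y\subsetneq A$ or $Y\subsetneq B$, because $\tau_A,\tau_B\le a$. It also
excludes all points with $Y$ disjoint from $A$ and $B$, because Lemma~\ref{lem:sources}(a) gives
$d_Y(v)+a\ge2\rho_{Y^+}+2h\tau_S\ge2\tau_{Y^+}$. So $Z_S(v,\theta)$ is the claimed union, and its
length is $T-a+\beta=T-D(v)$ by \eqref{eq:tworays}.
\end{proof}

If $a_S(v)\ge\rho_S$, the minimum in the definition of $Z_S(v,\theta)$ is always $d_Y(v)$. We
analyze this case for a slightly larger set, so that we can later compare different clusters.

\begin{lemma}\label{lem:outer}
Let $v\in\Gamma_S$ with $a_S(v)\ge\rho_S$. Let $w$ be a source attaining $s_S(v)$, let $(A,B)$ be a
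pair for $w$, and put $\theta_0:=\max\{\rho_S,\,D(v)-\beta_S(w)\}$. For a cluster $S^*\supseteq S$
with $\rho_{S^*}\le\tau_S$, define
\[
 U(\theta):=\ray{S^*}{\tau_{S^*}}\cup\{(Y,t):Y\subsetneq S^*,\ 2t\ge\theta+d_Y(v)\}.
\]
Then $|U(\theta_0)|\ge T-D(v)$ and $U(\theta_0)\subseteq\ray{A}{\rho_S}\cup\ray{B}{\rho_S}$. In
particular, taking $S^*=S$ shows that $Z_S(v)$ is a union of at most two rays.
\end{lemma}
\begin{proof}
Let $a,b,\beta$ be the values of $a_S,b_S,\beta_S$ at $w$, and let $\ell=\dist(v,w)$. Then
$D(v)=a-\beta+\ell$, $d_A(v)\le a+\ell$, and $d_B(v)\le b+\ell$. As
$a+\ell\ge a_S(v)\ge\rho_S$, both heights
\[
 t_A=\tfrac12(\theta_0+a+\ell)\qquad\text{and}\qquad t_B=\tfrac12(\theta_0+b+\ell)
\]
are at least $\rho_S\ge\max\{\tau_A,\tau_B\}$. So $U(\theta_0)$ contains
$\ray{A}{t_A}\cup\ray{B}{t_B}$. If $\theta_0=D(v)-\beta$, then $t_A=D(v)$, and the first ray alone
has length $T-D(v)$. If $\theta_0=\rho_S$, then \eqref{eq:beta} gives
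\[
 t_A+t_B=\rho_S+\tfrac12(a+b)+\ell\ \le\ \tau_S+a-\beta+\ell\ =\ \tau_S+D(v),
\]
and the bound on the length follows from \eqref{eq:tworays}.

Now consider a point $(Y,t)\in U(\theta_0)$. If $Y\supseteq S$, it lies in both rays of the
statement. If $Y\subsetneq S$, then $d_Y(v)\ge\rho_S$, so $t\ge\rho_S$. In particular, $Y$ is not a
proper subset of $A$ or $B$. It remains to rule out that $Y$ is disjoint from $A$ and $B$. In that
case $Y\subsetneq S^*$, so $\rho_{Y^+}\le\tau_S$, and Lemma~\ref{lem:sources}(a) yields
\[
 2t\ \ge\ \theta_0+d_Y(v)\ \ge\ a-2\beta+d_Y(w)\ \ge\ 2\rho_{Y^+}+2h\tau_S\ \ge\ 2\tau_{Y^+}.
\]
This contradicts $t<\tau_{Y^+}$.
\end{proof}

\begin{lemma}\label{lem:agree}
The maps $Z_0$ and $Z_S$ agree wherever two of them are defined.
\end{lemma}
\begin{proof}
Let $v\in\Gamma_S$. A cluster $C$ with $d_C(v)=D(v)$ cannot be disjoint from $S$. Otherwise
Lemma~\ref{lem:sources}(b) would give $2D(v)\ge2\rho_S+2h\tau_S>2\tau_S$.

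\medskip
\textbf{Case 1:} $v\in\Gamma_0$, say $d_C(v)=D(v)\ge\tau_C$.

If $C\supseteq S$, then $D(v)=\tau_S=\tau_C$, and both sets equal $\ray{S}{\tau_S}$. So suppose that
$C\subseteq S_1$. Then $a_S(v)=d_{S_1}(v)=D(v)$, and $\beta_S(v)\le0$ by the minimality of $D(v)$.

If $D(v)\le\rho_S$, Lemma~\ref{lem:inner} shows that $\beta_S(v)=0$. We apply that lemma to the pair
formed by $C$ and a base of $S_2$. The second ray starts at height $\tau_S$, so
$Z_S(v)=\ray{C}{D(v)}$.

If $D(v)>\rho_S$, we use Lemma~\ref{lem:outer} with $S^*=S$. The set $U(D(v))$ contains
$\ray{C}{D(v)}$, and all its points have height at least $D(v)$. It has no point $(Y,t)$ with
$Y\subseteq S_2$, because $\beta_S(v)\le0$ means $D(v)+d_{S_2}(v)\ge2\tau_S$. Since
$D(v)\ge\theta_0$, it is therefore contained in a single ray. Hence $U(D(v))=\ray{C}{D(v)}$. This
set has length $T-D(v)$, so it is $Z_S(v)$.

\medskip
\textbf{Case 2:} $v\notin\Gamma_0$, and $v\in\Gamma_{S^*}$ for some $S^*\ne S$.

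The two clusters are nested, say $S\subsetneq S^*$. We have $D(v)<\tau_S$ because
$v\notin\Gamma_0$, and $a_{S^*}(v)=s_S(v)=D(v)$. Suppose that $D(v)\le\rho_{S^*}$. Then $v$ is a
source of $S^*$ by Lemma~\ref{lem:inner}, and Lemma~\ref{lem:sources}(c) gives $\tau_S\le D(v)$, a
contradiction. Thus $\rho_S\le\rho_{S^*}<D(v)<\tau_S$.

So Lemma~\ref{lem:outer} applies to $S$ and $S^*$, and $U(\theta)=Z_{S^*}(v,\theta)$ for all
$\theta$. It follows that $Z_{S^*}(v)=U(\theta)$ for some $\theta\ge\theta_0$. This set lies in
$\ray{A}{\rho_S}\cup\ray{B}{\rho_S}$ and is longer than $T-\tau_S$, so it contains
$\ray{S}{\tau_S}$. Hence it equals $Z_S(v,\theta)$, and by its length it is $Z_S(v)$.
\end{proof}

\subsection{Feasibility of the dual solution}

By Lemma~\ref{lem:agree}, the maps $Z_0$ and $Z_S$ combine to a single map $Z$ on $\Gamma$. Let
$z_Y(v)$ be the length of the part of $Z(v)$ in the interval of the cluster $Y$. Then
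$\sum_{Y\in\Sscr}z_Y=T-D$.

\begin{proof}[Proof of Lemma~\ref{lem:map}]
A terminal $i$ in a leaf $L$ has $d_L(i)=D(i)=0$. Hence $Z(i)=\ray{L}{0}$, which proves~(a).

For (b), we first check that the functions $z_Y$ are continuous. This is clear on each of the
closed sets $\{v:d_C(v)=D(v)\ge\tau_C\}$. Now let $v,v'\in\Gamma_S$ and
$Z_S(v)=Z_S(v,\theta)$. The symmetric difference of $Z_S(v,\theta)$ and $Z_S(v',\theta)$ has length
at most $2|\Sscr|\dist(v,v')$. The sets $Z_S(v',\theta)$ and $Z_S(v')$ are nested, and their
lengths differ by at most $(2|\Sscr|+1)\dist(v,v')$. So the $z_Y$ are continuous on each member of
a finite closed cover of $\Gamma$, and therefore on $\Gamma$.

All our sets and functions arise from finitely many linear inequalities by taking minima and
projections. Thus each edge of $G$ splits into finitely many segments with the following property.
On the interior of a segment, all $d_Y$ and $z_Y$ are affine, and one fixed description of $Z$
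applies: that of $Z_0$, or that of Lemma~\ref{lem:inner} or Lemma~\ref{lem:outer} for a fixed
cluster $S$. It suffices to show that on each segment, in either direction, the decreasing
functions $z_Y$ have a total rate of decrease of at most $1$.

If $z_Y$ is not constant on the segment, then a ray of $Z(v)$ starts in the interior of the
interval of $Y$. So at most two of the $z_Y$ are non-constant. Their sum is $1$-Lipschitz, as it
differs from $-D$ by a constant. This settles the case of at most one such function.

Suppose there are two, $z_Y$ and $z_{Y'}$, and let $t$ and $t'$ be the starting heights of their
rays. In the situation of Lemma~\ref{lem:inner}, these heights are $a_S$ and
$\rho_S+\frac12(b_S-a_S)$, and both are $1$-Lipschitz. In the situation of Lemma~\ref{lem:outer},
we have $t-t'=\frac12(d_Y-d_{Y'})$. So $t+t'$ and $t-t'$ are $1$-Lipschitz, and hence so are $t$
and $t'$. In both situations $z_Y$, $z_{Y'}$, and $z_Y+z_{Y'}$ are all $1$-Lipschitz, which
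proves~(b).
\end{proof}

\section{Proof of Lemma~\ref{lem:separation}}\label{sec:separation}

We realize each shortened distance by a component. Its path to the point in question may be longer
than the shortened distance, but the terminals attached along the way make up for the difference.

\subsection{Branches}

A \emph{branch} of a cluster $S$ at a point $v$ is a component $K$ on a set $X\subseteq S$ with at
most one terminal in each leaf, together with an \emph{anchor} in $X$ and a node placed at $v$,
its \emph{tip}. The \emph{stem} is the path in $K$ from the anchor to the tip, and $L$ denotes its
length. For $k\ge1$, we define
\[
 F_k\ :=\ \sum_{e\notin\text{stem}}\omega_{n(e)}\,c(e)
 +\sum_{e\in\text{stem}}\omega_{n(e)+k}\,c(e)-\drop(X).
\]
This is the net cost of the branch when $k$ further witness paths run along its stem.

\begin{claim}\label{claim:branch}
For every cluster $S$ and every point $v$, there are a base $C$ of $S$ at $v$ and a branch of $S$
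at $v$ such that $\eps:=L-d_S(v)$ satisfies
\[
 0\le\eps\le h\rho_C\qquad\text{and}\qquad
 F_k\le\omega_kL-\min\{k,3\}\cdot\eps\quad\text{for all }k\ge1 .
\]
\end{claim}

In particular, such a branch has $F_1\le d_S(v)$. We first show that if Claim~\ref{claim:branch}
holds for $A$, $B$, and $Y$, then so does Lemma~\ref{lem:separation}. Take branches of these
clusters at $v$, and indicate their data by superscripts.

Identify the tips of the branches of $A$ and $B$, and add a witness edge between their anchors.
This gives a component $K$ on a set $X$ with
$\drop(X)=\drop(X^A)+\drop(X^B)+2\rho(A,B)$. Since the hierarchy is feasible,
\[
 0\ \le\ \Phi(K)-\drop(X)\ \le\ F^A_1+F^B_1-2\rho(A,B),
\]
which implies \eqref{eq:two}.

Next, identify all three tips, and join the anchor of $A$ to the other two anchors by witness
edges. The two new witness paths share the stem of $A$, so the overlap is at least $L^A$. The drop
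exceeds the sum of the three separate drops by $2\rho(A,B)+2\rho(A,B;Y)$. Feasibility now gives
\[
 2\rho(A,B)+2\rho(A,B;Y)\ \le\ F_2^A-\nu L^A+F_1^B+F_1^Y .
\]
Moreover, $F_2^A-\nu L^A\le(\omega_2-\nu)(d_A(v)+\eps^A)-2\eps^A\le(\omega_2-\nu)\,d_A(v)$. By
\eqref{eq:admissible}, this proves \eqref{eq:three}.

\subsection{Constructing branches by induction}

We prove Claim~\ref{claim:branch} by induction on $|S|$. If $S$ is a leaf, a single edge from a
nearest terminal of $S$ to $v$ is a branch with $\eps=0$ and $F_k=\omega_kL$. If $S$ is an inner
cluster and $d_S(v)=d_{S_j}(v)$ for a child $S_j$, we use the base and the branch of $S_j$.

In the remaining case, $S$ is its own base at $v$, and $d_S(v)=s_S(v)$. Let $w$ be a source
attaining this value, let $a,b,\beta$ be the values of $a_S,b_S,\beta_S$ at $w$, and let
$\ell=\dist(w,v)$. Number the children so that $d_{S_1}(w)=a$. By induction, $S_1$ and $S_2$ have
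branches at $w$, whose data we mark by one and two primes, respectively.

Identify the two tips, add a witness edge between the two anchors, and attach a new edge from the
common tip to a new tip at $v$. We keep the anchor of the first branch. The result is a branch of
$S$ at $v$ with
\[
 L=a+\eps'+\ell,\qquad \eps=\eps'+\beta,\qquad F_k=F'_{k+1}+F''_1+\omega_k\ell-2\rho_S .
\]

\paragraph{Bounding $\eps$.}
If the base $C'$ of the first branch is a leaf, then $\eps'=0$, and $\beta\le h\rho_S$ by
\eqref{eq:beta}. Otherwise Lemma~\ref{lem:sources}(c) gives
$\beta\le h(\rho_S-\tau_{C'})\le h\rho_S-\eps'$. This use of Lemma~\ref{lem:sources} is not
circular. It relies on \eqref{eq:three} only for $S_2$ and the two children of $C'$, and the
induction hypothesis covers these three clusters. In both cases, $0\le\eps\le h\rho_S$.

\paragraph{Bounding $F_k$.}
Let $\iota=\omega_{k+1}-\omega_k\in[0,1]$. Solving \eqref{eq:beta} for $b$, we find
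\[
 \iota a+b-2\rho_S\ =\ 2h\rho_S-2\beta+(1+\iota)a-2\max\{a,\rho_S\}
 \ \le\ -2\beta-(1-\iota-2h)\rho_S .
\]
The induction hypothesis gives $F''_1\le b$ and
$F'_{k+1}\le\omega_{k+1}(a+\eps')-\min\{k+1,3\}\eps'$. Therefore
\begin{align*}
 F_k\ &\le\ \omega_kL+\iota(a+\eps')-\min\{k+1,3\}\eps'+b-2\rho_S\\
 &\le\ \omega_kL-\min\{k,2\}\eps'-2\beta-(1-\iota-2h)\rho_S .
\end{align*}
For $k\le2$, we have $1-\iota-2h\ge0$ by \eqref{eq:admissible}, so $F_k\le\omega_kL-k\eps$. For
$k\ge3$, we have $1-\iota-2h\ge h$, so $F_k\le\omega_kL-2\eps-h\rho_S\le\omega_kL-3\eps$.

This proves Claim~\ref{claim:branch} and Lemma~\ref{lem:separation}, and with them
Theorems~\ref{thm:main} and~\ref{thm:hyp}. \qed

\end{document}
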